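\documentclass[11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}

\title{On massless composites, persistent mass, and the BCF anomaly in vector-like theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine exactly when massless color-singlet fermions can match all local and global 't Hooft anomalies of the chiral, baryon and center symmetries of $SU(N_c)$ gauge theory with $N_f$ Dirac flavors in any irreducible representation, of N-ality $n_c$. The continuous symmetry is taken to be unbroken, while the discrete chiral symmetry may break and leave $\nu$ vacua. On spin manifolds, a matching spectrum exists if and only if $N_c/\gcd(N_c,n_c)$ is odd and $\gcd(N_c,n_cN_f)$ divides $\nu$, and we give it in closed form. The baryon-color-flavor (BCF) anomaly is therefore the only obstruction besides statistics. We then impose the persistent mass condition and show that, for $N_f\geq3$, the criterion becomes $N_c\,|\,\nu$. Composites alone can then never preserve the full symmetry, in any representation. We also find the exact criteria on non-spin manifolds and in the presence of a topological sector. It follows that no asymptotically free theory in this class with $N_f\geq3$ can flow to free color-singlet fermions with unbroken continuous chiral symmetry, with or without a topological sector. For fundamental quarks, this removes the restriction of earlier general proofs that $N_f$ be at least the smallest prime factor of $N_c$.}

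\begin{document}

\maketitle

\flushbottom

\section{Introduction}

Whether a strongly coupled gauge theory can produce massless composite fermions without breaking its chiral symmetry is the question for which anomaly matching was invented \cite{tHooft}. The discovery of anomalies involving higher-form symmetries and fractional fluxes \cite{GKSW,GKKS} has supplied new tests of such phases.

Anber and Poppitz \cite{AP1} applied these tests to $SU(N_c)$ theories with $N_f$ Dirac flavors in a representation of N-ality $n_c$. They showed that the discrete chiral symmetry has an anomaly in fractional baryon-color-flavor (BCF) backgrounds, and derived a necessary condition for composites to match it. From numerical examples with $N_f\geq2$, they inferred that the condition fails when $\gcd(N_c,N_f)>1$ or $\gcd(N_c,n_c)>1$. Later work added non-spin manifolds \cite{AP2}, gapped phases \cite{Anber21,CO}, and a check of the bordism anomalies of a one-flavor $SU(5)$ spectrum \cite{ALE}. These works do not decide in general what happens when the BCF condition holds. Nor do they decide in general when a topological quantum field theory (TQFT), or a partial breaking of the discrete symmetry, can repair its failure.

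A second line of work, for fundamental quarks, combines the triangle anomalies with the persistent mass condition (PMC) \cite{tHooft,PW,VW}. The early arguments, for example \cite{tHooft,FSBY,Schwimmer}, found fractional multiplicities for $N_f\geq 3$, but they rest on assumptions about the spectrum \cite{C1}. The strongest result we know for an arbitrary spectrum is that of Ciambriello, Contino, Luzio, Romano and Xu \cite{C2}. They prove that the triangle anomalies cannot be matched if $\gcd(N_c,N_f)>1$, and that the PMC extends this to all $N_f$ at least as large as the smallest prime factor of $N_c$. For smaller $N_f$ they need a dynamical assumption.

In this paper, we solve the matching problem for every irreducible representation, with and without the PMC. The main relations are (\ref{main1}) and (\ref{main2}), and they are both necessary and sufficient. Two ingredients are new, to our knowledge. The first is a short argument which shows that the PMC for three or more flavors fixes the response of \emph{any} composite spectrum to a baryon flux. It makes the no-go result of \cite{AP1} unconditional for $N_f\geq3$, and extends that of \cite{C2} to all $N_f\geq3$. The second is an explicit spectrum that matches every local and global anomaly in each case that is not excluded.

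This paper is organized as follows. Section \ref{sec:setup} describes the theories and states the result. In Section \ref{sec:bcf} we derive the necessary conditions, construct the composites, and then allow for a TQFT. Section \ref{sec:theta} gives the exact order of the $\theta$-periodicity anomaly of the massive theory. We end in Section \ref{sec:examples} with examples and open questions. The bordism argument that controls the global anomalies is in Appendix \ref{app}.

\section{Vector-like theories and their composite fermions}
\label{sec:setup}

Let $\cR$ be a nontrivial irreducible representation of $SU(N_c)$, with dimension $d$, Dynkin index $T$ (equal to $1$ for the fundamental), and $n_c$ boxes in its Young tableau. The matter consists of the left-handed Weyl fermions
\begin{equation}
\begin{array}{|c|c|c|c|c|}
\hline
 & SU(N_c) & U_L(N_f) & U_R(N_f) & \text{quark number } b\\
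\hline
\psi & \cR & E_L & 1 & 1\\
\hline
\tilde\psi & \bar\cR & 1 & \bar E_R & -1\\
\hline
\end{array}
\end{equation}
where $E_{L,R}$ are the defining representations and $b$ is the charge under the diagonal $U_B(1)$. We define
\begin{equation}
p=\gcd(N_c,n_c),\quad m=\frac{N_c}{p},\quad n'=\frac{n_c}{p},\quad f=\gcd(m,N_f),\quad g=\gcd(N_c,n_cN_f)=pf .
\end{equation}

The group that acts faithfully on the fermions is
\begin{equation}
\hat K=\frac{SU(N_c)\times U_L(N_f)\times U_R(N_f)}{\Z_{N_c}},
\end{equation}
with $\Z_{N_c}$ generated by $(\omega,\omega^{-n_c},\omega^{-n_c})$, $\omega=e^{2\pi i/N_c}$. Let $\Delta=\det U_L/\det U_R$. Instantons preserve the subgroup $\Delta^T=1$, whose $T$ connected components are permuted transitively by the discrete chiral symmetry. Its subgroups that contain the identity component are
\begin{equation}
K_\nu=\{\Delta^t=1\}\subset\hat K,\qquad t\nu=T .
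\end{equation}
A phase with unbroken $K_\nu$ has $\nu$ vacua related by the broken symmetry, and $\nu=1$ means that nothing is broken. A background is a $K_\nu$ bundle with connection. This includes all BCF fluxes, as well as the backgrounds of the $1$-form center symmetry $\Z_p^{(1)}$. On non-spin manifolds the structure group is $(\mathrm{Spin}\times K_\nu)/\Z_2$, with $(-1)^b$ identified with fermion parity.

We shall need a few arithmetic facts. Write the weights of $\cR$ as integer vectors $\lambda$ with $\sum_i\lambda_i=n_c$. With sums running over all weights, put $\sigma=\sum\lambda_1$ and $S=\sum\lambda_1\lambda_2$. Permutation symmetry gives $\sigma=n'd/m$, so $m\,|\,d$. It also gives $\sum\lambda_1^2=T+S$ and $n_c\sigma=\sum\lambda_1^2+(N_c-1)S$. Hence $T/p=n'\sigma-mS$ is an integer, and
\begin{equation}
\label{arith}
\frac Tp\equiv n'^2\,\frac dm \pmod m .
\end{equation}
Since $n'$ is coprime to $m$, this implies
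\begin{equation}
\label{equiv}
g\,|\,T\iff mf\,|\,d,\qquad\qquad N_c\,|\,T\iff m^2\,|\,d .
\end{equation}
If $N_c$ is even and $m$ is odd, then $p$ and $T$ are even. From $\lambda_1^2\equiv\lambda_1$ we get $S\equiv\sigma$, and so $T/p\equiv(n'-1)n'd/m\equiv0$, all modulo $2$. Thus
\begin{equation}
\label{parity}
2p\,|\,T\qquad (N_c\text{ even},\ m\text{ odd}).
\end{equation}

We consider infrared (IR) phases whose only massless particles are free color-singlet Weyl fermions. They form a representation $W$ of $K_\nu$. A fermion in a conjugate representation counts with a minus sign, so $W$ is a virtual representation, and the ultraviolet (UV) fermions are described by
\begin{equation}
\Psi=\cR\otimes V,\qquad V=E_L-E_R .
\end{equation}
A singlet has $m\,|\,b$, and a fermion has odd $b$. We allow every $W$ that obeys these two rules, with no bound on the number of constituents. If $m$ is even there are no composite fermions, so we assume that $m$ is odd throughout Section \ref{sec:bcf}.

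The two conditions that we may impose on $W$ are the following.

\emph{Anomaly matching.} The local and global anomalies of fermions in a representation $\rho$ are encoded in the phases $e^{2\pi i\xi_\rho(Y)}$, where $\xi_\rho$ is the reduced $\eta$-invariant of the Dirac operator on a closed oriented five-dimensional background $Y$ \cite{WY}. We require that $\Psi$ and $W$ give the same phase on every $K_\nu$ background $Y$.

\emph{Persistent mass.} When the $k$-th flavor is given a mass, every state with nonzero flavor number $b_k$ must become massive. This follows from the Vafa--Witten bound \cite{PW,VW,C1}. We therefore require the part of $W$ with $b_k\neq0$ to be vector-like under the subgroup of $K_\nu$ that the mass preserves.

To state the result, let
\begin{equation}
\nu_0=\begin{cases}
\gcd(N_c,n_cN_f) & \text{if only anomaly matching is imposed},\\
N_c & \text{if the PMC is also imposed and } N_f\geq3 .
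\end{cases}
\end{equation}
On spin manifolds, a spectrum of composite fermions that meets the conditions by itself exists if and only if
\begin{equation}
\label{main1}
\boxed{\ m\text{ is odd}\quad\text{and}\quad \nu_0\,|\,\nu\ .}
\end{equation}
When non-spin manifolds are included, the criterion is the same for odd $N_c$, while $\nu_0$ is replaced by $2\nu_0$ for even $N_c$. For $N_f\leq2$, adding the PMC does not change the criterion obtained from anomalies alone.

Suppose, next, that the composites may be accompanied by a TQFT which preserves $K_\nu$ and a subgroup $\Z_k^{(1)}\subset\Z_p^{(1)}$. On spin manifolds, a solution then exists if and only if
\begin{equation}
\label{main2}
\boxed{\ m\text{ is odd},\quad \nu_0\,|\,T\quad\text{and}\quad k^2\,|\,\nu N_c\ .}
\end{equation}

\section{The BCF anomaly and its matching}
\label{sec:bcf}

We begin with the necessity of (\ref{main1}), for which constant Cartan fluxes of the kind used in \cite{AP1,AP2} suffice. We measure fluxes in units of $2\pi$ and use the traceless generators
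\begin{equation}
H_c=\mathrm{diag}(1,0,\dots,0)-\frac1{N_c},\qquad H_f=\mathrm{diag}(1,0,\dots,0)-\frac1{N_f}.
\end{equation}
Flavor fluxes are always the same in $E_L$ and $E_R$. A Weyl fermion that sees integer fluxes $f_{12},f_{34}$ on $\mathbb T^4$, or on $S^2\times S^2$, has index $f_{12}f_{34}$. Rotating it by $e^{i\alpha}$ multiplies the partition function by $e^{i\alpha f_{12}f_{34}}$. These phases are anomalies on mapping tori, so they must agree between the UV and the IR.

\subsection{Constraints from anomalies alone}
\label{sec:anom}

Consider the following background on $\mathbb T^4$:
\begin{equation}
\label{bg}
\begin{array}{c|cc}
 & \text{color flux} & \text{flavor flux}\\ \hline
x^1x^2\text{ plane} & (N_c/g)\,H_c & -(n_cN_f/g)\,H_f\\
x^3x^4\text{ plane} & H_c & (n_c/N_c)\,\mathbf 1
\end{array}
\end{equation}
All eigenvalues of $H_c$ in $\cR$ equal $-n_c/N_c$ modulo $1$, so every quark sees integer fluxes. The color topological charge is
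\begin{equation}
\label{Qg}
\int Q^c=\frac{N_c}{g}\,\tr H_c^2\equiv-\frac1g \pmod 1 .
\end{equation}
An irreducible color-singlet multiplet sees a traceless flux in one plane and a multiple of the identity in the other. Its index therefore vanishes.

Now apply the central element $\gamma\in K_\nu$ that multiplies $\psi$ by $e^{2\pi i/(tN_f)}$ and fixes $\tilde\psi$. It acts as a scalar on each composite multiplet, so the IR phase is $1$. The index of $\psi$ is $N_fT\int Q^c$, so the UV phase is $e^{2\pi i\nu\int Q^c}=e^{-2\pi i\nu/g}$. We conclude that
\begin{equation}
g\,|\,\nu .
\end{equation}
For $\nu=1$ this is the rule inferred in \cite{AP1}, now valid for all $N_f\geq1$. A closely related anomaly of fundamental quarks was studied in \cite{Tanizaki}.

For $t=1$, the element $\gamma$ is the endpoint of the path $e^{-2\pi i\tau H_f}\in SU_L(N_f)$, $0\leq\tau\leq1$, which commutes with (\ref{bg}). The phase along this path is fixed by the $[SU_L(N_f)]^2U_B(1)$ triangle anomaly. Matching that anomaly alone thus requires
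\begin{equation}
\label{gT}
g\,|\,T .
\end{equation}
For $T=1$ this is the prime factor theorem of \cite{C2}.

On non-spin manifolds we use $\mathbb{CP}^2$, as in \cite{CD,AP2}, with $U_B(1)$ flux $1/2$. We compare zero color flux with the center flux $mH_c$, for which $\int Q^c=m(N_c-1)/(2p)$. The composites cannot distinguish the two backgrounds, while the UV phases of $\gamma$ differ by $e^{2\pi i\nu m(N_c-1)/(2p)}$. For even $N_c$ the number $m(N_c-1)$ is odd, so $\nu/p$ must be even. Since $\nu_0/p$ is odd, this turns $\nu_0\,|\,\nu$ into $2\nu_0\,|\,\nu$.

\subsection{Constraints from persistent mass}
\label{sec:pmc}

We now take $N_f\geq3$ and impose the PMC. Consider the diagonal transformations
\begin{equation}
U_R=\mathrm{diag}(z_i),\qquad U_L=\mathrm{diag}(z_ie^{i\alpha_i}),\qquad t\sum_i\alpha_i\in2\pi\Z .
\end{equation}
They multiply a component of $W$ by $\prod_iz_i^{b_i}e^{il_i\alpha_i}$. Here the $b_i$ are the flavor numbers, with $\sum_ib_i=b$. The integers $l_i$ are defined up to a common shift by a multiple of $t$.

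Since $b$ is odd, it never vanishes. We trade each multiplet with $b<0$ for minus its conjugate, so that all components have $b>0$ and integer multiplicities $\mu$ of either sign. A vector-like set of fermions then has net multiplicity zero for each set of conserved charges. Define the Laurent polynomials
\begin{equation}
A_i(z)=\sum_{\text{components}}\mu\;l_i\;z_1^{b_1}\cdots z_{N_f}^{b_{N_f}} .
\end{equation}
Their coefficients are integers, and the total degree of each monomial is a positive multiple of $m$. The differences $A_i-A_j$ are unambiguous, and each $A_i$ is unambiguous modulo $t$.

A mass for flavor $k$ sets $\alpha_k=0$. All flavor numbers remain conserved. So do $l_i-l_j$ and $l_i$ mod $t$, for $i,j\neq k$. By the PMC, the components with $b_k\neq0$ cancel for each value of these charges. Therefore
\begin{equation}
\label{indep}
A_i-A_j\ \text{ depends only on } z_i,z_j,\qquad\qquad A_i\bmod t\ \text{ depends only on } z_i .
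\end{equation}

The third flavor enters through the identity
\begin{equation}
A_1-A_2=(A_1-A_3)-(A_2-A_3).
\end{equation}
By (\ref{indep}), the first bracket is independent of $z_2$ and the second is independent of $z_1$. No monomial of $A_1-A_2$ can therefore contain both $z_1$ and $z_2$. As there is no constant term, we obtain
\begin{equation}
\label{split}
A_1-A_2=\sum_bh_b\,z_1^b-\sum_bh'_b\,z_2^b,\qquad\qquad A_1\equiv\sum_bh_b\,z_1^b\pmod t .
\end{equation}
The $h_b,h_b'$ are integers and $b$ runs over positive multiples of $m$. The second relation follows from the first and from the second half of (\ref{indep}).

Consider the triangle anomaly of the $SU_L(N_f)$ generator $l_1-l_2$ with two $b_1$ currents. In the UV only $\psi_1$ contributes, and the coefficient is $d$. In the IR it is $(z_1\partial_{z_1})^2(A_1-A_2)$ at $z=1$. Matching gives
\begin{equation}
\label{sumrule}
d=\sum_bh_b\,b^2 .
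\end{equation}
Hence $m^2\,|\,d$, which by (\ref{equiv}) is the same as
\begin{equation}
\label{NT}
N_c\,|\,T .
\end{equation}
Only the continuous symmetry was needed to derive (\ref{NT}).

Next, we turn on the color flux $H_c$ and the flavor flux $(n_c/N_c)\mathbf 1$ in \emph{both} planes of $\mathbb T^4$. We rotate only the first flavor, $\psi_1\to e^{2\pi i/t}\psi_1$, which is an element of $K_\nu$. A composite component has the integer index $(bn_c/N_c)^2$. By (\ref{split}) and (\ref{sumrule}), the IR phase is
\begin{equation}
\exp\left[\frac{2\pi i}{t}\sum_bh_b\Big(\frac{bn_c}{N_c}\Big)^2\right]=\exp\left[\frac{2\pi i}{t}\,\frac{d\,n_c^2}{N_c^2}\right],
\end{equation}
whatever the spectrum. The UV phase is given by the index of $\psi_1$:
\begin{equation}
\exp\left[\frac{2\pi i}{t}\left(T\Big(1-\frac1{N_c}\Big)+\frac{d\,n_c^2}{N_c^2}\right)\right].
\end{equation}
The ratio of the two is $e^{-2\pi i\nu/N_c}$, and so
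\begin{equation}
N_c\,|\,\nu .
\end{equation}
This completes the proof that (\ref{main1}) is necessary. In \cite{AP1}, the fractional color charge could be offset by a difference between the UV and IR responses to the baryon flux. The PMC removes that freedom.

\subsection{Matching by composite fermions}
\label{sec:construct}

We now construct a spectrum whenever (\ref{main1}) holds. The anomaly polynomial of a representation $\rho$ of $\hat K$ is $I(\rho)=\ch_3(\rho)-\ch_1(\rho)P_1/24$, where $P_1$ is the first Pontryagin form. We write
\begin{equation}
\ch(V)=a+V_2+V_3+\dots,\quad \ch(\cR)=d+TQ^c+\dots,\quad \ch(E_L)=N_f+c+Q^L+\dots,
\end{equation}
so that $a=c_1(\Delta)$ and
\begin{equation}
I(\Psi)=d\,I(V)+T\,a\,Q^c .
\end{equation}

The global anomalies are controlled by the following statement, proved in Appendix \ref{app}.

\medskip\noindent\textbf{Lemma.} \emph{Let $\Xi$ be a virtual representation of $\hat K$ with odd quark numbers, which vanishes on the vector subgroup $U_L=U_R$. Suppose that $I(\Xi)=t\,a\,X$ for a characteristic four-form $X$. Then, on any $K_\nu$ background $Y$,
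\begin{equation}
\label{lemma}
\xi_\Xi(Y)\equiv\int_{\cM}X\pmod 1
\end{equation}
for some closed oriented four-manifold $\cM$ with a $\hat K$ bundle (a $\hat K/\Z_2$ bundle in the non-spin case). If $Y$ is a spin background and $t$ is even, $\cM$ is spin. For spin backgrounds, the same holds with $\hat K$ replaced by a connected finite cover and $K_\nu$ by its preimage.}
\medskip

Our spectrum has two building blocks. The first is made of the graded symmetric powers $S^b(V)=\sum_j(-1)^jS^{b-j}E_L\otimes\Lambda^jE_R$. The use of such superalgebra multiplets for the PMC is an old idea, see \cite{Schwimmer}. In terms of the Chern roots $x_i$ of $E_L$ and $y_i$ of $E_R$,
\begin{equation}
\sum_{b\geq 0}z^b\,\ch\,S^b(V)=\prod_i\frac{1-ze^{y_i}}{1-ze^{x_i}}=\exp\sum_{j\geq1}z^j\left(a+jV_2+j^2V_3+\dots\right).
\end{equation}
For $b\geq1$, and through degree six, this gives
\begin{equation}
\ch\,S^b(V)=a+bV_2+\frac{b-1}{2}a^2+b^2V_3+\frac{b(b-1)}2aV_2+\frac{(b-1)(b-2)}{12}a^3 .
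\end{equation}
For odd $b$, a twist by a power of $\Delta$ simplifies the result:
\begin{equation}
\label{Bb}
B_b=\Delta^{-(b-1)/2}\otimes S^b(V),\qquad \ch(B_b)=a+bV_2+b^2V_3-\frac{b^2-1}{24}a^3 .
\end{equation}
Thus $I(B_b)=b^2I(V)+\frac{b^2-1}{24}\,a(P_1-a^2)$. Since $m$ is odd, $s=(m^2-1)/8$ is an integer. The last term then cancels in the combination
\begin{equation}
W_1=(1+9s)B_m-sB_{3m},\qquad I(W_1)=m^2I(V).
\end{equation}

For the second block, let $E_L^{[j]}$ be the virtual representation with character $\tr U_L^j$. It has integer multiplicities by Newton's identities, quark number $j$, and $\ch(E_L^{[j]})=N_f+jc+j^2Q^L+\dots$. We put
\begin{equation}
W_2=\left(\frac{m+1}2E_L^{[m-1]}+\frac{m-1}2E_L^{[-m-1]}\right)\otimes V .
\end{equation}
The bracket has rank $mN_f$, vanishing $\ch_1$, and $\ch_2=m(m^2-1)Q^L$. Hence
\begin{equation}
I(W_2)=mN_f\,I(V)+m(m^2-1)\,a\,Q^L .
\end{equation}

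The quark numbers in $W_1$ and $W_2$ are $\pm m$ and $3m$, so both are allowed spectra. Like $\Psi$, both vanish on the vector subgroup. For integers $\alpha,\beta$ we take
\begin{equation}
\label{W}
W=\alpha W_1+\beta W_2,\qquad \alpha m^2+\beta mN_f=d,
\end{equation}
which leaves
\begin{equation}
\label{residual}
I(\Psi-W)=a\left[TQ^c-\beta m(m^2-1)Q^L\right].
\end{equation}

Suppose now that $g\,|\,\nu$. Then $\gcd(N_fn'^2,m)=f$ divides $\nu/p$, and there is an integer $v$ with
\begin{equation}
\label{v}
vN_fn'^2\equiv\frac\nu p\pmod m .
\end{equation}
Multiplying by $t$ and using (\ref{arith}), we find $tvN_f\equiv d/m$ modulo $m$. An integer solution of (\ref{W}) is therefore
\begin{equation}
\label{solution}
\beta=tv,\qquad \alpha=\frac{d-tvmN_f}{m^2}.
\end{equation}
With this choice (\ref{residual}) has the form required by the Lemma, with
\begin{equation}
X=\nu Q^c-vm(m^2-1)Q^L .
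\end{equation}

It remains to show that $\int_\cM X$ is an integer. The structure group is connected, so surgery on circles makes each component of $\cM$ simply connected. This preserves the characteristic numbers, and a spin structure if there is one. The color bundle then lifts to a $U(N_c)$ bundle with Chern classes $u$ and $c_2$. Likewise, $E_L$ is a $U(N_f)$ bundle $E_0$ twisted by a fractional flux $y=n'u/m+w/2$, where $w$ is an integer class that vanishes for spin backgrounds. We have
\begin{equation}
\label{charges}
Q^c=\frac{N_c-1}{2N_c}u^2-c_2,\qquad Q^L=\ch_2(E_0)+c_1(E_0)\,y+\frac{N_f}2y^2 .
\end{equation}
It follows that $m\int Q^L$ equals $\frac{N_fn'^2}{2m}\int u^2$ up to a multiple of $1/8$. Since $8\,|\,(m^2-1)$,
\begin{equation}
\label{period}
\int_\cM X\equiv\frac1{2m}\left[\frac\nu p(N_c-1)-v(m^2-1)N_fn'^2\right]\int_\cM u^2\pmod1 .
\end{equation}
The bracket is divisible by $m$, by (\ref{v}). If $N_c$ is odd or $\nu/p$ is even, it is also even, and (\ref{period}) is an integer. This covers every case claimed on non-spin manifolds.

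On spin manifolds there remains the case of even $N_c$ and odd $\nu/p$. Here $T/p=t\,\nu/p$ is even by (\ref{parity}), so $t$ is even. Then $\cM$ is spin and $\int u^2$ is even. Thus the spectrum (\ref{W}), (\ref{solution}) matches all anomalies.

Finally, we check the PMC. When a flavor is given a mass, $V$ and $\Delta$ reduce to those of the remaining $N_f-1$ flavors. So do the $B_b$, which therefore have no net component carrying the heavy flavor number. There are three cases:
\begin{enumerate}
\item $N_f\geq3$. Now (\ref{main1}) says that $N_c\,|\,\nu$, so we may take $v=0$. The spectrum is $W=(d/m^2)W_1$, and it obeys the PMC.
\item $N_f=1$. The mass leaves only the vector subgroup, on which $W$ vanishes.
\item $N_f=2$. We replace $\beta W_2=v\,(tW_2)$ in (\ref{W}) by $vW_2'$, where
\begin{equation}
W_2'=\sum_{j=0}^{t-1}\Delta^j\,W_2-\left[\binom t2(\Delta-\Delta^{-1})+m(\Delta-1)^2\sum_{j=0}^{t-1}j^2\right]B_m .
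\end{equation}
The first term has polynomial $tI(W_2)+2m\binom t2aV_2+m\,a^3\sum_jj^2$. By (\ref{Bb}), the second term cancels the last two pieces. So $I(W_2')=tI(W_2)$, and the anomalies still match. The second term obeys the PMC. For the first, note that an element preserving one mass has either $\Delta\neq1$, and then $\sum_j\Delta^j=0$, or $\Delta=1$, and then $U_L=U_R$. Its character vanishes in both cases.
\end{enumerate}
This completes the proof of (\ref{main1}) and of the statements that follow it.

\subsection{Matching by composites and a TQFT}
\label{sec:tqft}

A TQFT does not contribute to triangle anomalies. The conditions (\ref{gT}) and (\ref{NT}) therefore survive, and $\nu_0\,|\,T$ is necessary.

The last condition in (\ref{main2}) comes from a theorem of C\'ordova and Ohmori \cite{CO}: if a unitary four-dimensional TQFT preserves a discrete $0$-form symmetry and a $1$-form symmetry, its anomaly is trivial on the mapping tori $S^1\times S^2\times S^2$. We put the center flux $(N_c/k)H_c$ on both spheres and act with $\gamma$. The composites give no phase, while the quarks give $e^{-2\pi i\nu N_c/k^2}$. Hence $k^2\,|\,\nu N_c$.

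For the converse we use symmetry extension \cite{WWW,Tachikawa,WW,KOT}: if an anomaly becomes trivial on a central extension by a finite group $\Gamma$, the sum over lifts of the background defines a $\Gamma$ gauge theory that carries this anomaly. The role of symmetry fractionalization in matching flux anomalies is discussed in \cite{BS}.

Assume (\ref{main2}). By (\ref{equiv}), equation (\ref{W}) has integer solutions, and $\beta$ is fixed only modulo $m/f$. As $m/f$ is coprime to $N_f/f$, we may take $\beta$ to be a multiple of $N_f/f$. If $N_c\,|\,T$ we take $\beta=0$, so that the PMC holds. In either case $\kappa=\beta m(m^2-1)/(2N_f)$ is an integer. We subtract from $W$ the multiplet $\kappa B_m\otimes(E_L\otimes\bar E_L-N_f^2)$, whose polynomial is $\kappa a(2N_fQ^L-c^2)$. Then (\ref{residual}) becomes
\begin{equation}
I(\Psi-W)=a\left(TQ^c-\kappa c^2\right).
\end{equation}

We pull this anomaly back to the connected finite cover
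\begin{equation}
\frac{SU(N_c)}{\Z_k}\times\tilde U_L(N_f)\times U_R(N_f)\longrightarrow\hat K ,
\end{equation}
where $\tilde U_L(N_f)$ is the $t$-fold cover on which $\det U_L$ has a $t$-th root. On this cover $c=tc'$ and $u=(N_c/k)u'$, with integer classes $c'$ and $u'$. The Lemma applies with $X=\nu Q^c-\kappa tc'^2$, and
\begin{equation}
\int_\cM X\equiv\frac{\nu N_c}{k^2}\,\frac{N_c-1}{2}\int_\cM u'^2\pmod1 .
\end{equation}
This is an integer if $N_c$ is odd. It is also an integer if $t$ is even, since $\cM$ is then spin. If $N_c$ is even and $t$ is odd, (\ref{parity}) shows that $\nu$ contains more factors of $2$ than $N_c$, so $\nu N_c/k^2$ is even.

The remaining anomaly is thus trivial on the cover, and gauging the kernel gives the required TQFT. It preserves $\Z_k^{(1)}$, because the $\Z_k$ center fluxes lift to the cover. This proves (\ref{main2}).

\section{Massive fermions and the $\theta$ angle}
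\label{sec:theta}

The same backgrounds determine the $\theta$-periodicity anomaly \cite{CFLS,AP1} of the theory with a flavor-symmetric mass. In this section $m$ may be even or odd, and we work on spin manifolds.

The shift $\theta\to\theta+2\pi r$ multiplies the partition function by $e^{2\pi ir\int Q^c}$. The available counterterms are $Q^L$, $c^2$ and $P_1$, and all three integrate to zero in the background (\ref{bg}). By (\ref{Qg}), the shift is anomalous unless $g\,|\,r$.

Conversely, if $g\,|\,r$ we choose $v$ with $vN_fn'^2\equiv r/p$ modulo $m$. Then (\ref{charges}) gives
\begin{equation}
\int\left(rQ^c+vmQ^L\right)\equiv\frac1m\left[\frac rp(N_c-1)+vN_fn'^2\right]\int\frac{u^2}2\equiv0\pmod1 .
\end{equation}
The anomaly therefore has order exactly $\gcd(N_c,n_cN_f)$.

For odd $m$, this order equals the least number of vacua that anomaly matching allows for composites. The correspondence noticed in \cite{AP1} thus holds in a quantitative form, as long as the PMC is not imposed. One example of \cite{AP1} has to be amended. The one-flavor two-index theories with $4\,|\,N_c$ do have a $\theta$-periodicity anomaly, of order $2$. It is visible only with the additional integer baryon flux, which is present in (\ref{bg}) and was dropped there.

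\section{Examples}
\label{sec:examples}

\begin{enumerate}
\item \emph{Fundamental quarks.} Here $T=1$ and $m=d=N_c$. Anomalies alone can be matched by composite fermions if and only if $\gcd(N_c,2N_f)=1$, which supplies the converse of the prime factor theorem of \cite{C2} for odd $N_c$. With the PMC, (\ref{sumrule}) would require $N_c^2\,|\,N_c$. So there is no solution for any $N_f\geq3$. This includes cases such as $N_c=5$ with $N_f=3,4$, where the BCF condition holds and the algebraic proof of \cite{C2} does not apply. The range $N_f\geq3$ is optimal, since for $N_f=2$ and any odd $N_c$ we have constructed a solution.

\item \emph{Asymptotically free theories with $N_f\geq3$.} Asymptotic freedom requires $2N_fT<11N_c$, so $T<2N_c$. With the PMC, (\ref{main2}) then needs $T=N_c$ and odd $m$. For even $N_c$ this contradicts (\ref{parity}). For odd $N_c$, the representations with $T<2N_c$ are, up to conjugation, the fundamental, the two-index ones with $T=N_c\pm2$, and the three-index antisymmetric of $SU(7)$ with $T=10$ \cite{EKK}. None has $T=N_c$. Hence none of these theories can flow to free color-singlet fermions with unbroken continuous symmetry. Neither a TQFT nor a breaking of the discrete chiral symmetry changes this conclusion.

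\item \emph{Two-index representations with $N_f\leq2$.} For odd $N_c$, composites meet all conditions with $\nu=1$. For $4\,|\,N_c$ there are no composite fermions. For $N_c\equiv2$ modulo $4$, composites alone suffice exactly when $\nu$ is even, or a multiple of $4$ once non-spin manifolds are included. For the antisymmetric representation of $SU(6)$, studied in \cite{AP2}, we have $T=4$, so the discrete chiral symmetry must break completely in the absence of a TQFT.

\item \emph{Zero N-ality.} Here $m=1$ and $g=N_c$, and our spectrum is simply $W=d\,V$. For adjoint quarks this is the spectrum proposed in \cite{PR}. By (\ref{main1}), no other spectrum needs fewer vacua.
\end{enumerate}

We close with the limits of these results. The no-go statements do not apply to interacting IR phases, such as those in the conformal window. The existence statements show that a spectrum is consistent, and not that the dynamics produces it. They concern the group $K_\nu$ on closed oriented manifolds. They do not include charge conjugation, time reversal, the larger flavor symmetry of a self-conjugate $\cR$, or the conditions on noncompact spaces proposed in \cite{ALE}. Since the anomalies of $K_\nu$ and the PMC are now exhausted, these are natural places to look for further constraints on theories with one or two flavors.

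\appendix

\section{Global anomalies from the anomaly polynomial}
\label{app}

Here we prove the Lemma of Section \ref{sec:construct}. We first show that $Y$, viewed as a $\hat K$ background, is bordant to a background of the vector subgroup.

Choose a generic mass matrix, that is, a generic section $\phi$ of the vector bundle $\mathrm{Hom}(E_R,E_L)$ over $Y$. Its rank drops by one in real codimension $2$, and by more only in codimension at least $8$. So $\phi$ is invertible outside a closed oriented three-manifold $\Sigma$, whose normal bundle is the complex line bundle ${\cal N}=\mathrm{Hom}(\ker\phi,\mathrm{coker}\,\phi)$. After a homotopy, $\phi=\mathrm{diag}(1,\dots,1,\zeta)$ near $\Sigma$, where $\zeta$ is the fiber coordinate of $\cal N$.

Over $\Sigma$, the structure group reduces to the stabilizer $K'$ of $\mathrm{diag}(1,\dots,1,0)$. This is the image of $SU(N_c)\times U(N_f-1)\times U(1)\times U(1)$, and it is connected. The two $U(1)$ factors generate $\pi_1(U_L(N_f)\times U_R(N_f))$, so $\hat K/K'$ is simply connected. The preimage of $K'$ in a connected finite cover is therefore connected too, and the argument below applies to it without change.

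The bundle on $\Sigma$ reduces further to a maximal torus of $K'$. Indeed, the flag manifold is simply connected and its $\pi_2$ is free abelian, so the only obstruction lies in $H^3(\Sigma,\pi_2)$, which has no torsion. But the obstruction is pulled back from the classifying space of a compact group, whose cohomology in odd degrees is torsion. It must vanish.

The data on $\Sigma$ are now a set of line bundles and a spin structure on $T\Sigma\oplus L$. Here $L$ is a fixed product of powers of these line bundles, which accounts for $\cal N$ and, in the non-spin case, for the $\Z_2$ quotient. Up to squares and a change of basis, $L$ is either trivial or one of the line bundles. Thus $\Sigma$ defines an element of $\Omega_3^{\mathrm{Spin}}(BU(1)^r)$ or $\Omega_3^{\mathrm{Spin}^c}(BU(1)^{r-1})$, for some $r$. Both groups vanish. This is standard for at most one factor of $BU(1)$, see e.g.\ \cite{GM}, and a product of several factors differs from their wedge only by cells of dimension at least $4$.

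Hence $\Sigma=\partial\Sigma'$, with all these data extending over $\Sigma'$. We attach the disk bundle of ${\cal N}\to\Sigma'$ to $Y\times[0,1]$ along a tubular neighborhood of $\Sigma\times\{1\}$. The result is a six-dimensional bordism $Z$ from $Y$ to a new background $Y'$. The section $\phi$ extends over the disk bundle as $\mathrm{diag}(1,\dots,1,\zeta)$, and it is invertible everywhere on $Y'$. So $E_L\cong E_R$ on $Y'$, and we choose the connection there to lie in the vector subgroup.

Since $\Xi$ vanishes on that subgroup, $\xi_\Xi(Y')=0$. The Atiyah--Patodi--Singer theorem \cite{APS} then gives, for a suitable orientation of $Z$,
\begin{equation}
\xi_\Xi(Y)\equiv\int_ZI(\Xi)=\int_Z t\,a\,X\pmod1 .
\end{equation}
The line bundle $\Delta^t$ has a covariantly constant unit section on $Y$, because $Y$ is a $K_\nu$ background, and also on $Y'$. Extend these to a generic section over $Z$. Its zero set is a closed oriented four-manifold $\cM$, dual to the relative Chern class represented by $ta$. As $X$ is closed, $\int_ZtaX=\int_\cM X$, which is (\ref{lemma}).

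Finally, the normal bundle of $\cM$ is $\Delta^t$. If $Z$ is spin, then $w_2(\cM)=ta$ modulo $2$, and this vanishes for even $t$. The Lemma follows.

\end{document}
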